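\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{{\cal V}}
\newcommand{\Con}{{\rm Con}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Finite Basis Problem for Finite Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mode is an idempotent algebra whose operations commute with one another.
We show that the identities of a finite mode need not be finitely based.
There is a counterexample with three elements, and one with four elements and a
single ternary operation. Neither the order three nor the arity three can be lowered.
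On the other hand, every finite mode of finite type that embeds into a semimodule over a
commutative semiring is finitely based. More generally, a variety of such modes
is locally finite and finitely based as soon as its free algebra of rank three is finite.
\end{abstract}

\section{Introduction}

Idempotent algebras with commuting operations are called {\it modes} \cite{RS}.
They include affine spaces, convex sets, semilattices and medial quandles.
The basic examples are subsets of semimodules over commutative semirings,
with linear combinations as operations.
Je\v{z}ek and Kepka \cite{JK} proved that every mode with one binary operation
arises in this way. Stronkowski \cite{Str} and Stanovsk\'y \cite{Sta} showed that
this fails for higher arities, and that the embeddable modes are exactly the
{\it Szendrei modes}.

Finite groups \cite{OP} and two-element algebras \cite{Lyn} have finite bases for
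their identities. A three-element groupoid need not have one \cite{Mur}, and for
general finite algebras the property is undecidable \cite{McK}.
For modes, equational theories have been described in special classes,
such as commutative groupoid modes \cite{JK75}, semilattice modes \cite{Kea}
and medial quandles \cite{JPZ}.
The closest earlier work is that of Kravchenko, Pilitowska, Romanowska and
Stanovsk\'y \cite{KPRS}, who found a variety of ternary modes with no finite basis.
As far as we know, it has remained open whether every {\it finite} mode is finitely
based, even among Szendrei modes.

We answer this question negatively for modes in general, and positively for Szendrei modes.
Background is collected in Section~\ref{prelimsec}.
In Section~\ref{defsec} a mode $M(E)$ is attached to a relation $E$ on a pointed set.
Those with a finite basis are characterized in Section~\ref{negsec}, which yields
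the counterexamples.
In Section~\ref{formsec} we show that terms in a locally finite variety of Szendrei modes
are determined by coefficients in a finite semiring, and
the finite basis theorem is deduced in Section~\ref{basissec}.

\section{Preliminaries}\label{prelimsec}

All algebras have finitely many basic operations, each of positive arity,
and $\N=\{0,1,2,\ldots\}$. Our general reference is \cite{RS}.

A {\it mode} is an algebra in which the following identities hold for all basic
operations $f$ and $g$, of arities $m$ and $n$.
\begin{align}
\mbox{(Idempotency)}\quad & f(x,\ldots,x)\approx x. \label{idem}\\
\mbox{(Entropy)}\quad & f(g(x_{11},\ldots,x_{1n}),\ldots,g(x_{m1},\ldots,x_{mn})) \nonumber\\
& \qquad \approx g(f(x_{11},\ldots,x_{m1}),\ldots,f(x_{1n},\ldots,x_{mn})). \label{entr}
\end{align}
We use the following terminology.

\begin{itemize}
\setlength{\itemsep}{-2pt}
\item
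A mode is a {\it Szendrei mode} if, for $g=f$, the value of the left side of
\eqref{entr} is unchanged whenever a single pair $x_{ij}$, $x_{ji}$ is interchanged.
For a binary operation this is \eqref{entr} itself.

\item
A variety is {\it finitely based} if all its identities follow from finitely many of them.
An algebra is finitely based if the variety it generates is.

\item
A variety is {\it locally finite} if its finitely generated algebras are finite.
A finite algebra generates a locally finite variety.

\item
A partially ordered set is {\it partially well ordered} if each subset $S$ has a finite
subset $S_0$ such that every member of $S$ lies above a member of $S_0$.
\end{itemize}

We write $\V\models s\approx t$ if the identity $s\approx t$ holds in $\V$.
Two known results will be needed.

\begin{theorem}[\cite{Str,Sta}]\label{embthm}
A mode is a Szendrei mode if and only if it is isomorphic to a subset of a semimodule
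over a commutative semiring, with basic operations of the form
$f(x_1,\ldots,x_m)=r_1x_1+\cdots+r_mx_m$.
\end{theorem}

\begin{theorem}[Dickson, Higman; see \cite{Hig}]\label{higthm}
A finite disjoint union of copies of $\N^r$, each ordered componentwise, is partially well ordered.
If ${\cal A}$ is partially well ordered, then so is the set of finite words over ${\cal A}$,
where $a_1\cdots a_l$ lies below $b_1\cdots b_{l'}$ if there is a strictly increasing
map $\iota$ with $a_j\le b_{\iota(j)}$ for all $j$.
\end{theorem}

\section{Definition and notation for the modes $M(E)$}\label{defsec}

Let $C$ be a finite set with $|C|\ge 2$ and a distinguished element $0$.
Let $E\subset C^k$ be a relation containing $(0,\ldots,0)$.
Adjoin a new element $0'$, and let $\pi:C\cup\{0'\}\to C$ fix $C$ and send $0'$ to $0$.
Define an operation on $C\cup\{0'\}$ by
$$
f(a,b_1,\ldots,b_k)=\begin{cases}
0' & \text{if $a=0$ and $(\pi(b_1),\ldots,\pi(b_k))\notin E$},\\
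a & \text{otherwise}.
\end{cases}
$$
The resulting algebra is denoted by $M(E)$.

\begin{proposition}\label{modeprop}
The algebra $M(E)$ is a mode.
\end{proposition}

These algebras are differential modes in the sense of \cite{KPRS}, as is the
three-element non-Szendrei mode of \cite{Sta}. The use of an absorbing element to
record the failure of a relation comes from graph algebras (see \cite{BMW}).

For the proof we compute the term operations.
The {\it head} $h(t)$ of a term $t$ is its leftmost variable.
A {\it constraint} is a $k$-tuple of variables. The set $\Con(t)$ of constraints of $t$ is
empty if $t$ is a variable, and
$$
\Con(f(t_0,t_1,\ldots,t_k))=\Con(t_0)\cup\{(h(t_1),\ldots,h(t_k))\}.
$$

\begin{lemma}\label{valuelem}
Let $t$ have head $x$, and let $a$ assign elements of $M(E)$ to the variables.
The value of $t$ is $0'$ if $a(x)=0$ and $\pi a$ sends some member of $\Con(t)$ outside $E$.
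Otherwise it is $a(x)$.
\end{lemma}
{\it Proof.\/}
Since $\pi f(a,b_1,\ldots,b_k)=\pi(a)$, the value of any term has the same image
under $\pi$ as the value of its head. The lemma now follows by induction on $t$. $\Box$

\bigskip

\noindent
{\it Proof of Proposition~\ref{modeprop}.\/}
Identity \eqref{idem} holds because $(0,\ldots,0)\in E$.
Index the variables of \eqref{entr} by $0\le i,j\le k$. Both sides have head $x_{00}$
and the two constraints $(x_{01},\ldots,x_{0k})$ and $(x_{10},\ldots,x_{k0})$.
Hence they agree by Lemma~\ref{valuelem}. $\Box$

\begin{definition}{\rm
Let $X$ be a finite set of variables with a distinguished member $x$, and let $J\subset X^k$.
A {\it solution} of $J$ is a map $X\to C$ that sends $x$ to $0$ and every member of $J$ into $E$.
We say that $J$ {\it implies} $e\in X^k$ if every solution of $J$ sends $e$ into $E$.

The set $J$ is {\it closed} if it contains every $e\in X^k$ that it implies.
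It is {\it $n$-closed} if it contains every $e\in X^k$ implied by a subset of $J$
in which at most $n$ variables occur.
}\end{definition}

\noindent
{\bf Notation.} We write $xJ$ for a term obtained from $x$ by applying
$f(\,\cdot\,,y_1,\ldots,y_k)$ once for each $(y_1,\ldots,y_k)\in J$, in some order.
Thus $h(xJ)=x$ and $\Con(xJ)=J$.

\section{Finite modes without a finite basis}\label{negsec}

In this section we determine when $M(E)$ is finitely based.

\begin{lemma}\label{idlem}
An identity $s\approx t$ holds in $M(E)$ if and only if $s$ and $t$ have the same head $x$,
and $\Con(s)$ and $\Con(t)$ have the same solutions, with $x$ as distinguished variable.
\end{lemma}
{\it Proof.\/}
If the heads differ, assign distinct elements of $C$ to them. The two values then have
distinct images under $\pi$. If the heads agree, apply Lemma~\ref{valuelem}. $\Box$

\begin{theorem}\label{critthm}
The mode $M(E)$ is finitely based if and only if there is an integer $n$ such that,
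for every finite $X$ and $x\in X$, every $n$-closed subset of $X^k$ is closed.
\end{theorem}
{\it Proof.\/}
Suppose that $M(E)$ has a basis whose identities involve at most $n$ variables each.
Let $J\subset X^k$ be $n$-closed, and let $J$ imply $e$.
By Lemma~\ref{idlem}, $xJ\approx x(J\cup\{e\})$ holds in $M(E)$.
Hence its two sides are joined by a sequence of terms, in which each step replaces a subterm
$\theta(u)$ by $\theta(v)$, where $\theta$ is a substitution and $u\approx v$ or
$v\approx u$ belongs to the basis.
After substituting $x$ for the variables outside $X$, we may assume that all these terms are over $X$.

We claim that every term in the sequence has head $x$ and has all its constraints in $J$.
Assume this for $t$, and let $t'$ be the next term.
By Lemma~\ref{idlem}, $u$ and $v$ have a common head $z$.
So $\theta(u)$ and $\theta(v)$ have the same head, and $h(t')=x$.

{\bf Case 1.} The replaced subterm is not on the leftmost branch of $t$.
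Then at most its head contributes to $\Con(t)$, so $\Con(t')=\Con(t)$.

{\bf Case 2.} The replaced subterm is on the leftmost branch.
Put $\bar\theta(y)=h(\theta(y))$. Then $\bar\theta(z)=x$, and
$$
\Con(t)=I\cup\bar\theta(\Con(u)),\qquad \Con(t')=I\cup\bar\theta(\Con(v)),
$$
where $I$ consists of $\Con(\theta(z))$ and the constraints arising outside the subterm.
If $a$ is a solution of $\bar\theta(\Con(u))$, then $a\bar\theta$ is a solution of $\Con(u)$,
hence of $\Con(v)$. Thus each member of $\bar\theta(\Con(v))$ is implied by
$\bar\theta(\Con(u))$. The latter is a subset of $J$ with at most $n$ variables,
so $\Con(t')\subset J$.

This proves the claim. Applied to the last term, it gives $e\in J$.

Conversely, suppose that every $n$-closed set is closed. Writing ${\bf y}$, ${\bf z}$ for
$k$-tuples of variables, consider the identities
\begin{gather*}
f(x,y_1,\ldots,f(y_i,{\bf z}),\ldots,y_k)\approx f(x,{\bf y})\qquad (1\le i\le k),\\
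f(f(x,{\bf y}),{\bf z})\approx f(f(x,{\bf z}),{\bf y}),\qquad
f(f(x,{\bf y}),{\bf y})\approx f(x,{\bf y}),
\end{gather*}
together with all identities $xI\approx x(I\cup\{e\})$ in which $I$ involves at most $n$
variables and implies $e$. They hold in $M(E)$, and they are finite in number up to
renaming of variables. The displayed ones transform any term $t$ over $X$ with head $x$ into $x\,\Con(t)$.
The others then transform it into $xJ$, where $J$ is the least $n$-closed subset of $X^k$
containing $\Con(t)$. By assumption $J$ is the set of all constraints implied by $\Con(t)$.
So these identities form a basis, by Lemma~\ref{idlem}. $\Box$

\bigskip

The first example uses Tseitin's parity constraints \cite{Tse}.

\begin{corollary}\label{threecor}
Let $C=\Z_2$ and $E=\{(a,b,c): a+b+c=0\}$. Then $M(E)$ is a mode of order $3$
that is not finitely based.
\end{corollary}
{\it Proof.\/}
Given $n$, take $l>\max\{n,3\}$. Consider the prism graph, which consists of two $l$-cycles
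joined by $l$ rungs. Let $X$ consist of $x$ and the edges of the prism.
Associate to each constraint the sum of its three entries in the $\Z_2$-vector space with
the edges as basis, counting $x$ as $0$. By linear algebra, $I$ implies $e$ if and only if
the vector of $e$ is in the span of the vectors of $I$.

For a set $S$ of vertices, let $\delta(S)$ be the sum of the edges with exactly one end in $S$.
Then $\delta(S)=\sum_{v\in S}\delta(v)$. Fix a vertex $v_0$, and let $J$ be the set of constraints
whose vector is $0$ or $\delta(v)$ for some $v\ne v_0$.
Since $\delta(v_0)=\sum_{v\ne v_0}\delta(v)$, the triple of edges at $v_0$ is implied by $J$.
It is not in $J$, so $J$ is not closed.

Let $e$ be implied by a subset of $J$ with at most $n$ variables.
At most $2n/3$ of the vectors $\delta(v)$ occur in this subset, so the vector of $e$ is
$\delta(S)$ with $v_0\notin S$ and $|S|<l$. Suppose $|S|\ge2$.
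If $S$ meets both cycles, then each of them contributes at least two edges to $\delta(S)$.
If it meets only one, then that cycle contributes at least two edges, and there are also at least two rungs.
Both are impossible, since the vector of $e$ involves at most three edges.
Hence $|S|\le1$ and $e\in J$. Thus $J$ is $n$-closed, and Theorem~\ref{critthm} applies. $\Box$

\bigskip

The second example uses long cycles, as is customary for quasivarieties of graphs \cite{Cai};
compare also \cite{KPRS}.

\begin{corollary}\label{fourcor}
Let $C=\{0,1,2\}$ and $E=\{(0,0),(0,1),(1,2),(2,1)\}$. Then $M(E)$ is a mode of order $4$,
with one ternary operation, that is not finitely based.
\end{corollary}
{\it Proof.\/}
Given $n$, take an odd $l>\max\{n,2\}$, and put $X=\{x,v_1,\ldots,v_l\}$ and
$$
J=\{(x,x),(v_1,v_2),\ldots,(v_{l-1},v_l),(v_l,v_1)\}.
$$
If a solution is non-zero at some $v_i$, then its values alternate between $1$ and $2$
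around the cycle, which is impossible. Hence $J$ implies $(v_1,v_1)$ and is not closed.

A subset of $J$ with at most $n$ variables omits an edge of the cycle, say $(v_l,v_1)$.
Its solutions include the sequences $(0,\ldots,0,1,2,1,2,\ldots)$, with the first $1$ in
any position, and the sequence $(2,1,2,\ldots)$.
Placing the first $1$ at $v_i$ violates $(v_i,x)$ and all $(v_i,v_j)$ with $j\le i$.
Placing it at $v_{j-1}$ violates all $(v_i,v_j)$ with $i\le j-2$.
One of the two sequences without zeros violates $(x,v_j)$.
So no constraint outside $J$ is implied. Thus $J$ is $n$-closed, and Theorem~\ref{critthm} applies. $\Box$

\section{Terms in Szendrei modes}\label{formsec}

In this section $\V$ is a variety of Szendrei modes with one operation $f$, of arity $m\ge2$.

An {\it address} is a word $w=i_1\cdots i_d$ over $[m]=\{1,\ldots,m\}$. Its {\it content} is the
monomial $\alpha^w=\alpha_{i_1}\cdots\alpha_{i_d}$ in commuting indeterminates.
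A monomial is {\it mixed} if it involves at least two different indeterminates.
Put $\sigma=\alpha_1+\cdots+\alpha_m$. The number of addresses with a given content of degree $d$
is the coefficient of that monomial in $\sigma^d$. This number is $1$ for $\alpha_i^d$,
and at least $d$ for a mixed monomial.

For a labeling $g$ of $[m]^d$, let $T_d(g)$ be the term whose tree is the full $m$-ary tree of
depth $d$, with $g(w)$ at the leaf with address $w$. By Theorem~\ref{embthm},
\begin{equation}\label{swap}
\mbox{permuting labels among addresses of equal content preserves $T_d(g)$ in $\V$.}
\end{equation}

Let $\Lambda$ be the semiring of functions on the hyperplane $\sigma=1$ in $\R^m$ that are given by
polynomials with coefficients in $\N$. Multiplying monomials by powers of $\sigma$, we can
represent any $\lambda\in\Lambda$, for all large $d$, by a homogeneous polynomial of degree $d$
with coefficients in $\N$. For each $d$ this polynomial is unique.
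Write $\lambda\le\mu$ if $\mu-\lambda\in\Lambda$. Let $\varepsilon_i(\lambda)\in\N$ be the value of
$\lambda$ at the $i$-th standard basis vector.

A {\it form} is a finite sum $\phi=\sum\lambda_xx$ of variables with coefficients in $\Lambda$.
Its {\it mass} is $|\phi|=\sum\lambda_x$. Forms are compared coefficient by coefficient.
Each term $t$ has a form $[t]$ of mass $1$, given by $[x]=x$ and
$[f(t_1,\ldots,t_m)]=\sum\alpha_i[t_i]$. The next lemma is the known description of free Szendrei
modes \cite{Str,Sta}.

\begin{lemma}\label{formlem}
Every form of mass $1$ is the form of a term. If $[s]=[t]$, then $\V\models s\approx t$.
\end{lemma}
{\it Proof.\/}
Represent the coefficients $\lambda_x$ by homogeneous polynomials of a common degree $d$.
They add up to $\sigma^d$. Hence $[m]^d$ can be labeled so that, for each monomial, the number of
addresses with that content and label $x$ is its coefficient in $\lambda_x$.
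This proves the first statement. For the second, use \eqref{idem} to expand $s$ and $t$ to full terms of the
same depth. This does not change their forms, and \eqref{swap} applies. $\Box$

\bigskip

We may therefore speak of identities between forms of mass $1$.

\begin{lemma}\label{roomlem}
If $\lambda\in\Lambda$ and $\varepsilon_i(\lambda)\le1$, then $\alpha_i^N\lambda\le1$ for all large $N$.
\end{lemma}
{\it Proof.\/}
Let $\lambda$ be homogeneous of degree $d$. The coefficient of $\alpha_i^{N+d}$ in
$\alpha_i^N\lambda$ is $\varepsilon_i(\lambda)$. The other monomials are mixed, and their coefficients
do not depend on $N$. Their coefficients in $\sigma^{N+d}$ are at least $N+d$. $\Box$

\begin{definition}{\rm
Let $g,g'$ be labelings of a set $W\subset[m]^e$ by variables. Extend both by the same labeling of
the remaining addresses with distinct new variables. If $\V\models T_e(g)\approx T_e(g')$, then the pair
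$$
a=\sum_{w\in W}\alpha^wg(w),\qquad a'=\sum_{w\in W}\alpha^wg'(w)
$$
is called a {\it move} of $\V$.
}\end{definition}

\begin{lemma}\label{movelem}
Let $(a,a')$ be a move, $\gamma$ a monomial, and $\phi$ a form of mass $1$ with $\phi\ge\gamma a$.
Then $\V\models\phi\approx\phi-\gamma a+\gamma a'$.
\end{lemma}
{\it Proof.\/}
Choose an address $v$ of content $\gamma$. In a full tree of large depth, label all leaves below $vw$
by $g(w)$, for each $w\in W$. The contents of the other leaves add up to $1-\gamma|a|$, which is the
mass of the form $\phi-\gamma a$. As in Lemma~\ref{formlem}, we can label them so that the whole term
has form $\phi$. Now apply the identity of the move to the subterm at $v$. $\Box$

\bigskip

For the rest of this section, assume that $\V$ is non-trivial and that its free algebra $F$ on three
generators $y,u,z$ has finite order $n$. Then $n\ge3$. Put $p=n!$.
Let $\equiv$ be the equivalence relation on $\Lambda$ generated by the {\it steps}
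\begin{eqnarray}
\lambda+\gamma\alpha_j^{p} &\equiv& \lambda+\gamma\alpha_j^{2p}, \label{step1}\\
\lambda+p\gamma &\equiv& \lambda+2p\gamma, \label{step2}
\end{eqnarray}
where $\lambda\in\Lambda$, $j\in[m]$ and $\gamma$ is a monomial.
It is compatible with sums and products. The semiring $\Lambda/{\equiv}$ is finite,
since all exponents and coefficients can be reduced below $2p$.
We extend $\equiv$ to forms coefficient by coefficient.

\begin{theorem}\label{perthm}
If $s$ and $t$ are terms with $[s]\equiv[t]$, then $\V\models s\approx t$.
\end{theorem}

The steps change the mass, so the forms that join $[s]$ to $[t]$ are usually not forms of terms.
We first use a new variable to absorb the difference, and then eliminate that variable.

\bigskip

\noindent
{\it Proof of Theorem~\ref{perthm}.\/}

$1^\circ$ We find two kinds of moves.
Let $\tau$ be the self-map $b\mapsto f(u,\ldots,b,\ldots,u)$ of $F$, with $b$ in position $j$.
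Since $p-1\ge n$ and $p=n!$, we have $\tau^{p-1}=\tau^{2p-1}$. Evaluating at $y$ gives the move
\begin{equation}\label{move1}
a=\alpha_j^{p-1}y+(1-\alpha_j^{p-1})u,\qquad a'=\alpha_j^{2p-1}y+(1-\alpha_j^{2p-1})u.
\end{equation}
Next let $i\ne j$ and $\rho=\alpha_i^{n-1}\alpha_j$. There are $n$ addresses of content $\rho$.
For $0\le k\le n$, label $k$ of them by $y$, label the address $i^n=i\cdots i$ by $z$, and label the
rest of $[m]^n$ by $u$. Two of these $n+1$ terms are equal in $F$. So for some $k\le n$ and some
positive divisor $q$ of $p$, both depending on $i$ and $j$, we have the move
\begin{equation}\label{move2}
a=k\rho y+(1-\alpha_i^n-k\rho)u,\qquad a'=a+q\rho y-q\rho u.
\end{equation}

\medskip

$2^\circ$ Let $u$ be a variable that does not occur in $s$ or $t$. We claim that for each $i\in[m]$
and all large $N$,
\begin{equation}\label{deep}
\V\models\ \alpha_i^N[s]+(1-\alpha_i^N)u\ \approx\ \alpha_i^N[t]+(1-\alpha_i^N)u.
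\end{equation}
Join $[s]$ to $[t]$ by a finite chain of forms not involving $u$, each obtained from the previous one
by a step in one coefficient, in either direction.
A step \eqref{step1} preserves $\varepsilon_i$. A step \eqref{step2} with $\varepsilon_i(\gamma)=1$ has
$\varepsilon_i\ge p>1$ on both sides. By induction along the chain, every form $\phi$ in it satisfies
$\varepsilon_i(|\phi|)=1$, and every step \eqref{step2} in it has $\varepsilon_i(\gamma)=0$.
By Lemma~\ref{roomlem},
$$
\langle\phi\rangle=\alpha_i^N\phi+(1-\alpha_i^N|\phi|)u
$$
is a form of mass $1$ for large $N$. It suffices to show that
$\V\models\langle\phi\rangle\approx\langle\phi'\rangle$ for large $N$ whenever $\phi$ and $\phi'$ are
adjacent in the chain. Call the affected variable $y$.

{\bf Case 1.} Let $\phi=\psi+\gamma\alpha_j^py$ and $\phi'=\psi+\gamma\alpha_j^{2p}y$.
Apply Lemma~\ref{movelem} to the move \eqref{move1} and the monomial $\alpha_i^N\gamma\alpha_j$.
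The coefficient of $y$ in $\langle\phi\rangle$ is large enough. The condition on the coefficient of $u$ is
$$
\alpha_i^N\bigl(\,|\phi|+\gamma\alpha_j(1-\alpha_j^{p-1})\,\bigr)\le1.
$$
It holds for large $N$ by Lemma~\ref{roomlem}, because $\varepsilon_i(\alpha_j(1-\alpha_j^{p-1}))=0$.
The resulting form is $\langle\phi'\rangle$.

{\bf Case 2.} Let $\phi=\psi+p\gamma y$ and $\phi'=\psi+2p\gamma y$.
Since $\varepsilon_i(\gamma)=0$, we can write $\gamma=\gamma'\alpha_j$ with $j\ne i$.
Take the move \eqref{move2} for $i$ and $j$, and put $\phi_l=\psi+l\gamma y$ for $l=p,p+q,\ldots,2p$.
For $l<2p$, apply Lemma~\ref{movelem} to $\langle\phi_l\rangle$ with the monomial $\alpha_i^{N-n+1}\gamma'$,
whose product with $\rho$ is $\alpha_i^N\gamma$.
The coefficient of $y$ is large enough, since $l\ge k$. The condition on the coefficient of $u$ is
$$
\alpha_i^{N-n+1}\bigl(\,\alpha_i^{n-1}|\phi_l|+\gamma'(1-\alpha_i^n-k\rho)\,\bigr)\le1,
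$$
which again holds for large $N$ by Lemma~\ref{roomlem}. The resulting form is $\langle\phi_{l+q}\rangle$.
This proves \eqref{deep}.

\medskip

$3^\circ$ Fix $N$ such that \eqref{deep} holds for all $i$, and take $d\ge\max\{2m^N,\,m(N+1)\}$.
Let $g$ be a labeling of $[m]^d$ by the two terms $s$ and $t$. Suppose that, for some $r\in\{s,t\}$,
each mixed content has at least $m^N$ addresses labeled $r$.
We claim that changing the label at any one address $w$ preserves $T_d(g)$ in $\V$.

Some letter $i$ occurs more than $N$ times in $w$. Choose an address $v$ with
$\alpha^v\alpha_i^N=\alpha^w$. Then $v$ contains $i$. So the addresses $vv'$, where
$v'\in[m]^N$ and $v'\ne i^N$, have mixed contents, all different from $\alpha^w$.
There are fewer than $m^N$ of them. By \eqref{swap} we may permute the labels so that all these
addresses carry $r$, and the label of $w$ moves to $vi^N$.
Apply \eqref{deep} to the subterm at $v$, with $r$ substituted for $u$, and undo the permutation.
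This proves the claim.

\medskip

$4^\circ$ Start with the labeling that is constantly $s$. Each mixed content has at least $2m^N$ addresses.
Using $3^\circ$ with $r=s$, change $m^N$ labels of each mixed content to $t$, one at a time.
Then, using $3^\circ$ with $r=t$, change all the other labels to $t$. By \eqref{idem}, $\V$ satisfies
$s\approx T_d(s,\ldots,s)\approx T_d(t,\ldots,t)\approx t$. $\Box$

\section{Finite bases for Szendrei modes}\label{basissec}

We now return to an arbitrary finite set of basic operations.

\begin{theorem}\label{basisthm}
Let $\V$ be a variety of Szendrei modes whose free algebra on three generators is finite.
Then $\V$ is locally finite and finitely based.
\end{theorem}

The last part of the proof follows the method of Cohen \cite{Coh} for deriving finite bases from
Higman's theorem.

\bigskip

\noindent
{\it Proof.\/}
We may assume that $\V$ is non-trivial and has an operation that is not unary.
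Two basic operations $f$ and $g$ can be replaced by the single operation on the left side of \eqref{entr},
since by \eqref{idem} both are recovered from it by identifying variables.
The new algebras are Szendrei modes by Theorem~\ref{embthm}.
Local finiteness and the existence of a finite basis are preserved by term equivalence between varieties
with finitely many operations. So we may assume that there is one operation $f$, of arity $m\ge2$,
and use the notation of Section~\ref{formsec}.

By Theorem~\ref{perthm}, the free algebra of rank $l$ has at most $|\Lambda/{\equiv}|^l$ elements.
Hence $\V$ is locally finite. It remains to find a finite basis.

Call a monomial {\it deep} if it is mixed and has an exponent at least $p$.
Let $\Delta$ be the finite set of deep monomials with all exponents less than $2p$.
By \eqref{step1}, each deep monomial $c$ satisfies $c\equiv\overline{c}$ for some $\overline{c}\in\Delta$.

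\medskip

$1^\circ$ We claim that for each $c\in\Delta$ there is a term $D_c(u;{\bf y})$, where
${\bf y}=(y_1,\ldots,y_p)$, such that
\begin{equation}\label{dec}
[D_c(u;{\bf y})]\equiv u+c\,y_1+\cdots+c\,y_p.
\end{equation}
Let $\alpha_i^p$ divide $c$. Since $\varepsilon_i(c)=0$, Lemma~\ref{roomlem} gives $N$ such that
$b=c\,\alpha_i^{Np}$ satisfies $2pb\le1$. Let $D_c$ be a term with form $(1-pb)u+by_1+\cdots+by_p$.
Then $b\equiv c$, and by \eqref{step2},
$$
1-pb=(1-2pb)+pb\equiv(1-2pb)+2pb=1.
$$

\medskip

$2^\circ$ By \eqref{dec} and Theorem~\ref{perthm}, the following identities hold in $\V$ for
$c,c'\in\Delta$ and $j\in[m]$:
\begin{gather}
D_c(D_{c'}(u;{\bf y});{\bf z})\approx D_{c'}(D_c(u;{\bf z});{\bf y}), \label{b1}\\
D_c(u;{\bf y})\approx D_c(u;{\bf y}'),\qquad
D_c(D_c(u;{\bf y});{\bf z})\approx D_c(D_c(u;{\bf y}'');{\bf z}''), \label{b2}\\
f(u_1,\ldots,D_c(u_j;{\bf y}),\ldots,u_m)\approx D_{\overline{\alpha_jc}}(f(u_1,\ldots,u_m);{\bf y}). \label{b3}
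\end{gather}
In \eqref{b2}, ${\bf y}'$ is any rearrangement of ${\bf y}$, and $({\bf y}'',{\bf z}'')$ is any
rearrangement of the $2p$ variables $({\bf y},{\bf z})$.

\medskip

$3^\circ$ Put $K=mp$. For each $w\in[m]^K$ choose a letter $i(w)$ that occurs at least $p$ times in $w$.
Let $P$ be the full term of depth $K+1$ with distinct variables $x_{wj}$, where $w\in[m]^K$ and $j\in[m]$.
Let $Q$ be obtained from the full term of depth $K$ with labels $x_{w\,i(w)}$ by applying
$$
D_{\overline{\alpha^w\alpha_j}}(\ \cdot\ ;\ x_{wj},\,x_{w\,i(w)},\ldots,x_{w\,i(w)})
$$
for each $w\in[m]^K$ and each $j\ne i(w)$. Note that these monomials $\alpha^w\alpha_j$ are deep.
We claim that $\V$ satisfies
\begin{equation}\label{b4}
P\approx Q.
\end{equation}
Fix $w$, and write $c=\alpha^w$ and $i=i(w)$. For $j\ne i$, the coefficients of $x_{wj}$ in $[P]$ and $[Q]$
are both equivalent to $c\alpha_j$. Those of $x_{wi}$ are equivalent to $c\alpha_i$ and to
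$$
c+(p-1)\sum_{j\ne i}c\alpha_j\ =\ c\alpha_i+p\sum_{j\ne i}c\alpha_j,
$$
respectively. Expanding $c\alpha_i=c\alpha_i\sigma^p$, we get
$$
c\alpha_i=\lambda+p\sum_{j\ne i}c\alpha_i^p\alpha_j\equiv\lambda+p\sum_{j\ne i}c\alpha_j
$$
for some $\lambda\in\Lambda$, because $\alpha_i^p$ divides $c$.
So the two coefficients are equivalent by \eqref{step2}, and Theorem~\ref{perthm} gives \eqref{b4}.

Let $\Sigma_0$ be the finite set of identities \eqref{idem} and \eqref{b1}--\eqref{b4}.

\medskip

$4^\circ$ Let $X=\{x_1,x_2,\ldots\}$. Call a finitely supported function $\nu:\Delta\times X\to\N$
{\it admissible} if $p$ divides $\sum_x\nu(c,x)$ for each $c\in\Delta$.
A {\it code} is a pair $\kappa=(g,\nu)$, where $g:[m]^K\to X$ and $\nu$ is admissible.
For each $c$, divide the multiset with multiplicities $\nu(c,x)$ into $p$-tuples ${\bf y}$.
Apply all the corresponding operations $D_c(\,\cdot\,;{\bf y})$ to $T_K(g)$, and call the result $t(\kappa)$.
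By \eqref{b1} and \eqref{b2}, this term is independent of the choices modulo $\Sigma_0$.

We claim that every term is equivalent modulo $\Sigma_0$ to some $t(\kappa)$.
For a variable this follows from \eqref{idem}. In $f(t(\kappa_1),\ldots,t(\kappa_m))$, all the operations
$D_c$ can be moved outside by \eqref{b3}. What remains inside is a full term of depth $K+1$, to which
\eqref{b4} applies. The claim follows by induction.

\medskip

$5^\circ$ We define two orders on codes. The {\it $l$-th column} of $(g,\nu)$ is the pair
$(g^{-1}(x_l),\nu(\cdot,x_l))$, consisting of a subset of $[m]^K$ and a vector in $\N^\Delta$.
Almost all columns are $(\emptyset,0)$. We regard a code as the word formed by its columns, up to the last
one different from $(\emptyset,0)$.

Put $(S,v)\sqsubseteq(S',v')$ if $S=S'$ and $v\le v'$ componentwise, and extend $\sqsubseteq$ to words as inTheorem~\ref{higthm}. Then the codes are partially well ordered by $\sqsubseteq$.

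For the second order, list the subsets of $[m]^K$ with $\emptyset$ first.
Compare two columns by their subsets, and in case of a tie by the lexicographic order on $\N^\Delta$.
Compare two codes at the last position where their columns differ. This is a well-ordering $<$.
It is preserved by a strictly increasing renaming of the variables, and by adding the same admissible
function to both codes.

\medskip

$6^\circ$ Call $\kappa$ {\it reducible} if $\V\models t(\kappa)\approx t(\kappa')$ for some $\kappa'<\kappa$.
By $5^\circ$, there is a finite set of reducible codes $\mu$ such that every reducible code lies above one of
them with respect to $\sqsubseteq$. For each such $\mu$, choose an identity $t(\mu)\approx t(\mu')$ of $\V$
with $\mu'<\mu$. Let $\Sigma$ consist of these identities and $\Sigma_0$.

We claim that if $\kappa$ is reducible, then $\Sigma$ implies $t(\kappa)\approx t(\kappa')$ for some
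$\kappa'<\kappa$. Let $\mu\sqsubseteq\kappa$ by the increasing map $\iota$.
Since $\mu'<\mu$, the word $\mu'$ is no longer than $\mu$. So the renaming $x_l\mapsto x_{\iota(l)}$
applies to both, and gives codes $\iota\mu'<\iota\mu$.
The subsets in the columns of $\mu$ already cover $[m]^K$, so $\kappa$ and $\iota\mu$ have the same first component.
Hence $\kappa=\iota\mu+\omega$ for a non-negative function $\omega$ added to the second component.
This $\omega$ is admissible, being the difference of two admissible functions.
Apply the operations $D_c$ prescribed by $\omega$ to both sides of $t(\iota\mu)\approx t(\iota\mu')$.
We obtain $t(\kappa)\approx t(\iota\mu'+\omega)$, and $\iota\mu'+\omega<\kappa$. This proves the claim.

Since $<$ is a well-ordering, every term is equivalent modulo $\Sigma$ to $t(\kappa)$ for some code $\kappa$
that is not reducible. Two distinct such codes give inequivalent terms in $\V$, for otherwise the larger would be
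reducible. Therefore $\Sigma$ is a finite basis for $\V$. $\Box$

\begin{corollary}\label{finitecor}
Every finite mode that embeds into a semimodule over a commutative semiring is finitely based.
\end{corollary}
{\it Proof.\/}
By Theorem~\ref{embthm}, it generates a locally finite variety of Szendrei modes. $\Box$

\begin{corollary}
The least order of a mode that is not finitely based is $3$.
There is a finite mode with no finite basis and with all operations of arity at most $m$
if and only if $m\ge3$.
\end{corollary}
{\it Proof.\/}
Algebras of order at most $2$ are finitely based \cite{Lyn}. Modes with operations of arity at most $2$ are
Szendrei modes, so the finite ones are finitely based by Theorem~\ref{basisthm}.
The examples are given by Corollaries~\ref{threecor} and \ref{fourcor}. $\Box$

\begin{remark}{\rm
The finiteness hypothesis cannot be omitted from Theorem~\ref{basisthm}.
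For a real number $\theta>0$, give $\R$ the operation $f(x,y,z)=\min\{x,\,y+1,\,z+\theta\}$.
This is a Szendrei mode, since $f$ is idempotent and is linear over the semiring $(\R\cup\{\infty\},\min,+)$.
Let $a,b$ be positive integers, and put $\lambda=\alpha_1^N(\alpha_2^a+\alpha_3^b)$ and
$\mu=\alpha_1^N\alpha_2^a$, where $N$ is so large that $\lambda\le1$. The identity
$$
(1-\lambda)x+\lambda y\approx(1-\mu)x+\mu y
$$
says that $\min\{x,\,y+a,\,y+b\theta\}=\min\{x,\,y+a\}$, so it holds exactly when $\theta\ge a/b$.
Thus distinct values of $\theta$ give distinct varieties, and only countably many of them can be finitely based.
}\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{-1pt}

\bibitem{BMW} K. A. Baker, G. F. McNulty and H. Werner,
{\it The finitely based varieties of graph algebras},
Acta Sci. Math. (Szeged) {\bf 51} (1987), 3--15.

\bibitem{Cai} X. Caicedo,
{\it Finitely axiomatizable quasivarieties of graphs},
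Algebra Universalis {\bf 34} (1995), 314--321.

\bibitem{Coh} D. E. Cohen,
{\it On the laws of a metabelian variety},
J. Algebra {\bf 5} (1967), 267--273.

\bibitem{Hig} G. Higman,
{\it Ordering by divisibility in abstract algebras},
Proc. London Math. Soc. (3) {\bf 2} (1952), 326--336.

\bibitem{JPZ} P. Jedli\v{c}ka, A. Pilitowska and A. Zamojska-Dzienio,
{\it Free medial quandles},
Algebra Universalis {\bf 78} (2017), 43--54.

\bibitem{JK75} J. Je\v{z}ek and T. Kepka,
{\it The lattice of varieties of commutative abelian distributive groupoids},
Algebra Universalis {\bf 5} (1975), 225--237.

\bibitem{JK} J. Je\v{z}ek and T. Kepka,
{\it Medial groupoids},
Rozpravy \v{C}SAV {\bf 93} (1983), no.~2.

\bibitem{Kea} K. A. Kearnes,
{\it Semilattice modes I: the associated semiring},
Algebra Universalis {\bf 34} (1995), 220--272.

\bibitem{KPRS} A. V. Kravchenko, A. Pilitowska, A. B. Romanowska and D. Stanovsk\'y,
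{\it Differential modes},
Internat. J. Algebra Comput. {\bf 18} (2008), 567--588.

\bibitem{Lyn} R. C. Lyndon,
{\it Identities in two-valued calculi},
Trans. Amer. Math. Soc. {\bf 71} (1951), 457--465.

\bibitem{McK} R. McKenzie,
{\it Tarski's finite basis problem is undecidable},
Internat. J. Algebra Comput. {\bf 6} (1996), 49--104.

\bibitem{Mur} V. L. Murski\u{\i},
{\it The existence in three-valued logic of a closed class with finite basis not having a finite
complete system of identities},
Dokl. Akad. Nauk SSSR {\bf 163} (1965), 815--818.

\bibitem{OP} S. Oates and M. B. Powell,
{\it Identical relations in finite groups},
J. Algebra {\bf 1} (1964), 11--39.

\bibitem{RS} A. B. Romanowska and J. D. H. Smith,
{\it Modes}, World Scientific, 2002.

\bibitem{Sta} D. Stanovsk\'y,
{\it Idempotent subreducts of semimodules over commutative semirings},
Rend. Semin. Mat. Univ. Padova {\bf 121} (2009), 33--43.

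\bibitem{Str} M. M. Stronkowski,
{\it Embedding entropic algebras into semimodules and modules},
Internat. J. Algebra Comput. {\bf 19} (2009), 1025--1047.

\bibitem{Tse} G. S. Tseitin,
{\it On the complexity of derivation in propositional calculus},
Zap. Nauchn. Sem. LOMI {\bf 8} (1968), 234--259.

\end{thebibliography}

\end{document}
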